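# A short proof that Allen–Cahn limits are generalized BV flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tashiro proved that the Brakke flow and the phase obtained in the singular limit of the Allen–Cahn equation form a generalized BV flow. We give a shorter proof. One explicit test function in Brakke's inequality shows that the space-time vector $(h,1)$ is tangent to every $C^1$ hypersurface, almost everywhere for the space-time energy measure. The theorem then follows from De Giorgi's structure theorem and the Cauchy–Schwarz inequality. The argument needs no density estimate, blow-up, coarea formula or perpendicularity theorem.

## 1. The theorem

Let $W\ge0$ be a double-well potential with wells at $\pm1$, as in [I, To], for example $W(s)=(1-s^2)^2/2$. Put $\sigma=\int_{-1}^1\sqrt{2W}$. For a sequence $\varepsilon\to0$, let $u_\varepsilon:\mathbb R^n\times[0,\infty)\to[-1,1]$ solve
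$$\partial_tu_\varepsilon=\Delta u_\varepsilon-\varepsilon^{-2}W'(u_\varepsilon)$$
with smooth initial data. Set
$$e_\varepsilon=\frac\varepsilon2|\nabla u_\varepsilon|^2+\frac{W(u_\varepsilon)}\varepsilon,\qquad \mu_t^\varepsilon=\sigma^{-1}e_\varepsilon(\cdot,t)\,dx .$$
Assume that, for a set $E_0$ of finite volume and perimeter,
$$\tfrac12\big(1+u_\varepsilon(\cdot,0)\big)\to\chi_{E_0}\ \text{ in }L^1,\qquad \mu_0^\varepsilon\rightharpoonup|\nabla\chi_{E_0}|. \tag{1}$$

The equation gives the energy identity
$$\partial_te_\varepsilon+\varepsilon(\partial_tu_\varepsilon)^2=\operatorname{div}(\varepsilon\,\partial_tu_\varepsilon\nabla u_\varepsilon). \tag{2}$$
As in [T25] (see the proof of Proposition 3.4 there), the total initial energies are understood to be bounded. Integrating (2) then gives, for all compact $K\subset\mathbb R^n$ and $T<\infty$,
$$\sup_{t\le T}\mu_t^\varepsilon(K)+\int_0^T\!\!\int_K\varepsilon(\partial_tu_\varepsilon)^2\,dx\,dt\le C(K,T) \tag{3}$$
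uniformly in $\varepsilon$. The appendix, which is otherwise not needed, shows that (3) holds even if the total energies are unbounded.

The objects in question are defined by the convergence theorem of Ilmanen and Tonegawa.

**Theorem A** ([I, To]). *Along a subsequence, for every $t\ge0$,*
$$\mu_t^\varepsilon\rightharpoonup\mu_t,\qquad \tfrac12\big(1+u_\varepsilon(\cdot,t)\big)\to\chi_{E_t}\ \text{ in }L^1_{\rm loc},\qquad |\nabla\chi_{E_t}|\le\mu_t,$$
*and $\{\mu_t\}_{t\ge0}$ is an integral Brakke flow.*

Write $Q=\mathbb R^n\times(0,\infty)$, $D=(\nabla,\partial_t)$ and $d\mu=d\mu_t\,dt$. Let $h$ be the generalized mean curvature of $\mu_t$. From the definition of a Brakke flow we use only that $\mu$ is a Radon measure on $\mathbb R^n\times[0,\infty)$, that $h\in L^2(\mu)$, and that
$$\int_Q(\partial_t\phi+h\cdot\nabla\phi)\,d\mu\ \ge\ \int_Q\phi|h|^2\,d\mu\ \ge\ 0\qquad\text{for }0\le\phi\in C_c^1(Q). \tag{4}$$
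This is Brakke's inequality for test functions that vanish at both end times.

**Theorem 1** (Tashiro [T25]). *The pair $(\{\mu_t\},\{E_t\})$ of Theorem A is a generalized BV flow. That is, in addition to the properties in Theorem A, for all $0\le t_1<t_2<\infty$ and all $\phi\in C_c^1(\mathbb R^n\times[0,\infty))$,*
$$\int_{E_t}\phi\,dx\,\Big|_{t=t_1}^{t_2}=\int_{t_1}^{t_2}\!\!\int_{E_t}\partial_t\phi\,dx\,dt+\int_{t_1}^{t_2}\!\!\int_{\partial^*E_t}\phi\;h\cdot\nu_{E_t}\,d\mathcal H^{n-1}dt. \tag{5}$$

Here $\nu_{E_t}$ is the outer unit normal. The multiplicity of $\mu_t$ is arbitrary, and the energies need not converge to the perimeter for $t>0$.

## 2. Earlier proofs and what is new

Generalized BV flows were introduced by Stuvard and Tonegawa [ST]. They built on Mugnai and Röger [MR], who obtained an analogue of (5) in dimensions two and three. Mugnai and Röger also showed that, for an $L^2$ flow with velocity $v$, the vector $(v,1)$ lies in the approximate tangent plane of $\mu$ almost everywhere that this plane exists. For Allen–Cahn limits, Hensel and Laux [HL] constructed a phase velocity in $L^2(\mu)$ as part of a different solution concept.

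Let $E=\{(x,t):x\in E_t\}$. The proof of Theorem 1 in [T25] has four stages.

1. It proves $|D\chi_E|\ll\mu$, using the vanishing of the discrepancy and compactness of measure-function pairs.
2. It proves the reverse relation $\mu\llcorner\partial^*E\ll|D\chi_E|$, using density bounds from the monotonicity formula.
3. It blows up $\mu$ to show that its tangent plane exists and equals that of $\partial^*E$. It then applies the result of [MR], using the theorem of [ST] that Brakke flows are $L^2$ flows.
4. It slices $\partial^*E$, computes the space-time normal using Brakke's perpendicularity theorem, and applies the coarea formula.

The most economical version I know is Tashiro's abstract criterion [T26, Theorem 1.2]. It replaces monotonicity in stage 2 by a density hypothesis on time slices, and keeps the blow-up, slicing and coarea arguments. De Gennaro and Stuvard [DS] apply this criterion to flat flows. Liu and Tonegawa [LT, §6] adapt Tashiro's argument to a Navier–Stokes/Allen–Cahn system. A related identity for anisotropic flows of multiplicity one appears in [ADMS].

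**The new step is to prove tangency to a fixed $C^1$ hypersurface rather than to the measure $\mu$.** This takes one test function (Lemma 2) and requires no information on the structure of $\mu$. It replaces stages 2 and 3, including the results quoted there. Writing all derivatives of $\chi_E$ as densities with respect to $\mu$ reduces stage 4 to Fubini's theorem. Stage 1 needs only Cauchy–Schwarz. The resulting criterion (Proposition 3) contains [T26, Theorem 1.2] and drops its integrality, perpendicularity, density and Hölder hypotheses.

The ingredients are classical. The tangency of fields with measure divergence is familiar from the theory of tangent bundles to measures [BBS, AM]. Our test function is a variant of the truncation showing that a Sobolev gradient vanishes almost everywhere on a level set. Estimate (9) below is the Modica–Mortola trick in the time variable; compare [BK, HL]. Both are proved here.

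Beyond Theorem A, which is the starting point of [T25] as well, we quote only basic measure theory and the following textbook result.

**De Giorgi's structure theorem** ([M, Theorem 15.9]). *Let $F$ have locally finite perimeter in an open set $U\subset\mathbb R^d$. Then $D\chi_F=-\nu_F\,\mathcal H^{d-1}\llcorner\partial^*F$. Moreover, there are countably many $C^1$ hypersurfaces $\Sigma_j\subset U$ such that $|D\chi_F|$-almost every $z$ lies on some $\Sigma_j$ with $\nu_F(z)\perp T_z\Sigma_j$.*

The statement in [M] is for $U=\mathbb R^d$. The local form follows by intersecting $F$ with balls compactly contained in $U$.

## 3. The proof

### 3.1. Tangency

**Lemma 2.** *Let $\mu$ be a Radon measure on an open set $U\subset\mathbb R^d$, and let $b\in L^1_{\rm loc}(\mu;\mathbb R^d)$. Suppose that for each compact $K\subset U$ there is $C_K\ge0$ such that*
$$\int b\cdot D\phi\,d\mu\ge-C_K\sup\phi\qquad\text{for all }0\le\phi\in C_c^1(U)\text{ supported in }K. \tag{6}$$
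*Then, for every $C^1$ hypersurface $\Sigma\subset U$, we have $b(z)\in T_z\Sigma$ for $\mu$-almost every $z\in\Sigma$.*

*Proof.* The claim is local, so we may assume $\Sigma=\{g=0\}$ with $g\in C^1(U)$ and $Dg\ne0$. Fix $0\le\zeta\in C_c^1(U)$, and for $\delta>0$ put
$$\phi_\delta=\delta\,\big(2+\arctan(g/\delta)\big)\,\zeta .$$
Then $0\le\phi_\delta\le4\delta\zeta$. As $\delta\to0$,
$$D\phi_\delta=\frac{\zeta\,Dg}{1+(g/\delta)^2}+\delta\big(2+\arctan(g/\delta)\big)D\zeta\ \longrightarrow\ \chi_\Sigma\,\zeta\,Dg$$
boundedly and at every point. By (6) and dominated convergence,
$$\int_\Sigma\zeta\,b\cdot Dg\,d\mu\ge0 .$$
Replacing $g$ by $-g$ gives the opposite inequality. Since $\zeta$ is arbitrary, $b\cdot Dg=0$ holds $\mu$-almost everywhere on $\Sigma$. ∎

### 3.2. From tangency to the volume formula

**Proposition 3.** *Let $d\mu=d\mu_t\,dt$ be a Radon measure on $\mathbb R^n\times[0,\infty)$. Let $v\in L^1_{\rm loc}(\mu;\mathbb R^n)$ be such that $b=(v,1)$ satisfies (6) in $Q$. Let $E_t$, $t\ge0$, be sets of locally finite perimeter with $|\nabla\chi_{E_t}|\le\mu_t$, and write $\chi(x,t)=\chi_{E_t}(x)$. Assume that*

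*(i) $t\mapsto\chi_{E_t}$ is continuous from $[0,\infty)$ to $L^1_{\rm loc}(\mathbb R^n)$;*

*(ii) $\partial_t\chi=V\mu$ in $Q$, for some $V\in L^1_{\rm loc}(Q,\mu)$.*

*Then (5) holds with $v$ in place of $h$, for all $0\le t_1<t_2<\infty$ and all $\phi\in C_c^1(\mathbb R^n\times[0,\infty))$.*

*Proof.* By (i), we may take $\chi$ jointly measurable.

*The spatial derivative.* For $X\in C_c^1(Q;\mathbb R^n)$, Fubini's theorem and the Gauss–Green formula for each $E_t$ give
$$\int_Q\chi\operatorname{div}_xX\,dx\,dt=\int_0^\infty\!\!\int_{\partial^*E_t}X\cdot\nu_{E_t}\,d\mathcal H^{n-1}dt .$$
Since $|\nabla\chi_{E_t}|\le\mu_t$, the right side is at most $\|X\|_{L^1(\mu)}$ in absolute value. Hence $\nabla\chi=-m\mu$ for some $m\in L^\infty(\mu;\mathbb R^n)$, and
$$\int_QX\cdot m\,d\mu=\int_0^\infty\!\!\int_{\partial^*E_t}X\cdot\nu_{E_t}\,d\mathcal H^{n-1}dt . \tag{7}$$
By the same bound and density, (7) holds for every $X\in L^1(\mu;\mathbb R^n)$.

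*The time derivative.* We now have $D\chi=(-m,V)\mu$, so $\chi$ is the characteristic function of a set of locally finite perimeter in $Q$. Let $\Sigma_j$ be the hypersurfaces given by De Giorgi's theorem.

On $Z=\{(m,V)\neq0\}$, the measures $\mu$ and $|D\chi|$ have the same null sets. Thus $\mu$-almost every $z\in Z$ lies on some $\Sigma_j$ to which $(-m,V)(z)$ is normal. By Lemma 2, $(v,1)$ is tangent to each $\Sigma_j$ at $\mu$-almost every point of $\Sigma_j$. The two vectors are therefore orthogonal $\mu$-almost everywhere on $Z$, and trivially so outside $Z$. That is,
$$V=v\cdot m\qquad\mu\text{-almost everywhere}.$$
Taking $X=\phi v$ in (7), we obtain
$$-\int_Q\chi\,\partial_t\phi\,dx\,dt=\int_0^\infty\!\!\int_{\partial^*E_t}\phi\,v\cdot\nu_{E_t}\,d\mathcal H^{n-1}dt\qquad\text{for }\phi\in C_c^1(Q). \tag{8}$$

*The end times.* Given $\phi\in C_c^1(\mathbb R^n\times[0,\infty))$, put
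$$A(t)=\int_{E_t}\phi\,dx,\qquad a(t)=\int_{E_t}\partial_t\phi\,dx+\int_{\partial^*E_t}\phi\,v\cdot\nu_{E_t}\,d\mathcal H^{n-1}.$$
Then $a\in L^1(0,\infty)$, and $A$ is continuous on $[0,\infty)$ by (i). Applying (8) to $\theta(t)\phi(x,t)$ with $\theta\in C_c^1(0,\infty)$ shows that $A'=a$ in distributions. Hence $A(t_2)-A(t_1)=\int_{t_1}^{t_2}a\,dt$ for all $0\le t_1<t_2$. ∎

### 3.3. Proof of Theorem 1

By (4), the field $b=(h,1)$ satisfies (6) with $C_K=0$. It remains to check (i) and (ii).

Put
$$\psi_\varepsilon=\sigma^{-1}\int_{-1}^{u_\varepsilon}\sqrt{2W(s)}\,ds .$$
Then $0\le\psi_\varepsilon\le1$, and by Theorem A, $\psi_\varepsilon(\cdot,t)\to\chi_{E_t}$ in $L^1_{\rm loc}$ for every $t\ge0$. Moreover,
$$\sigma|\partial_t\psi_\varepsilon|=|\partial_tu_\varepsilon|\sqrt{2W(u_\varepsilon)}\le\sqrt\varepsilon\,|\partial_tu_\varepsilon|\,\sqrt{2e_\varepsilon}.$$
Let $f$ be a bounded Borel function vanishing outside $K\times[0,T]$. Cauchy–Schwarz and (3) give
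$$\iint|f\,\partial_t\psi_\varepsilon|\,dx\,dt\le C\Big(\iint f^2\,d\mu_t^\varepsilon\,dt\Big)^{1/2}, \tag{9}$$
where $C$ depends on $K$ and $T$ but not on $\varepsilon$ or $f$.

First take $f=\chi_{K\times[t_1,t_2]}$ with $0\le t_1<t_2\le T$. Using (3) and letting $\varepsilon\to0$, we get
$$\int_K|\chi_{E_{t_2}}-\chi_{E_{t_1}}|\,dx\le C'\sqrt{t_2-t_1}.$$
This proves (i).

Next take $f=\phi\in C_c^1(Q)$ supported in $K\times[0,T]$. Integrate by parts in $t$ and let $\varepsilon\to0$. By Theorem A, (3) and dominated convergence in $t$,
$$\Big|\int_Q\chi\,\partial_t\phi\,dx\,dt\Big|=\lim_{\varepsilon\to0}\Big|\int_Q\phi\,\partial_t\psi_\varepsilon\,dx\,dt\Big|\le C\|\phi\|_{L^2(\mu)} .$$
The Riesz representation theorem gives $\partial_t\chi=V\mu$ with $V\in L^2_{\rm loc}(\mu)$. This proves (ii).

Proposition 3 with $v=h$ now gives (5). ∎

## Appendix. Initial data with unbounded total energy

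Suppose that the convergence of measures in (1) is assumed only against compactly supported functions. The initial energies are then only locally bounded, and the global energy estimate used in [T25] is not available. We show that (3) still holds, so Section 3 applies unchanged. We use the usual conditions on a double well: $W\in C^3$, and $(s-\gamma)W'(s)\le0$ on $[-1,1]$ for some $\gamma\in(-1,1)$.

Drop the index $\varepsilon$ and put $\xi=\frac\varepsilon2|\nabla u|^2-W(u)/\varepsilon$.

*Step 1: $\xi\le\varepsilon/t$.* By parabolic scaling we may take $\varepsilon=1$. Fix $\tau>0$. By interior estimates, $\nabla u$ is bounded for $t\ge\tau$. For $t>\tau$ and $|s|\le1$ let
$$G(s,t)=\frac{4-(s-\gamma)^2}{4(t-\tau)},\qquad F=W+G,\qquad P=\tfrac12|\nabla u|^2-F(u,t).$$
Then $c/(t-\tau)\le G\le1/(t-\tau)$ for some $c>0$. Also $G_{ss}<0$, $G_t=2GG_{ss}$ and $F_sG_s\ge0$. The equation gives
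$$(\partial_t-\Delta)P=-|\nabla^2u|^2+F_sW'+G_{ss}|\nabla u|^2-G_t .$$
Where $P>0$ we have $|\nabla u|^2>2G$. There the identity $\nabla^2u\,\nabla u=\nabla P+F_s\nabla u$ gives
$$|\nabla^2u|^2\ge F_s^2+B\cdot\nabla P,\qquad B=2F_s\nabla u/|\nabla u|^2 .$$
Hence, on $\{P>0\}$,
$$(\partial_t-\Delta+B\cdot\nabla)P\le-F_sG_s+2GG_{ss}-G_t\le0 .$$
The function $P$ is bounded above, and it is negative for $t$ near $\tau$, uniformly in $x$. The field $B$ is bounded on $\{P>0,\ t\le T\}$ for each $T$. The maximum principle gives $P\le0$, and letting $\tau\to0$ proves the claim.

*Step 2: $\xi^+$ is uniformly bounded in $L^1(B_R\times(0,T))$.* Test the identity
$$(\partial_t-\Delta)\tfrac12u^2=-|\nabla u|^2-\varepsilon^{-2}uW'(u)$$
with a spatial cutoff. Since $|u|\le1$, this gives $\int_0^{\varepsilon^2}\!\int_{B_R}|\nabla u|^2\le C(R)$ for $\varepsilon<1$. Using Step 1 for $t\ge\varepsilon^2$, we obtain
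$$\int_0^T\!\!\int_{B_R}\xi^+\,dx\,dt\le C(R,T)\,\varepsilon\,(1+|\log\varepsilon|).$$

*Step 3: Brakke's spherical barrier.* Let $q(r)=\max(r,0)^3$ and $\eta=q(R^2-|x|^2-2nt)$. Choose $R$ so large that $\eta\ge1$ on $K\times[0,T]$. Combine (2) with the identity $\varepsilon\,\partial_tu\nabla u=\operatorname{div}(\varepsilon\nabla u\otimes\nabla u-eI)$. This gives
$$\begin{aligned}\frac d{dt}\int\eta e+\int\eta\,\varepsilon(\partial_tu)^2&=\int\Big[e\,(\partial_t\eta-\Delta\eta)+\varepsilon\nabla^2\eta(\nabla u,\nabla u)\Big]\\&=\int\Big[4q''\big(\varepsilon(x\cdot\nabla u)^2-|x|^2e\big)-2q'\varepsilon|\nabla u|^2\Big]\\&\le C(R)\int_{B_R}\xi^+,\end{aligned}$$
because $q',q''\ge0$ and $\varepsilon|\nabla u|^2-e=\xi$. By (1), $\int\eta e$ is bounded at $t=0$, uniformly in $\varepsilon$. Integrating in time and using Step 2 proves (3). ∎

## References

[ADMS] C. A. Antonini, A. De Rosa, M. Morini, S. Stuvard, *Elliptic regularization for anisotropic mean curvature flow*, arXiv:2611.27789.

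[AM] G. Alberti, A. Marchese, *On the differentiability of Lipschitz functions with respect to measures in the Euclidean space*, Geom. Funct. Anal. 26 (2016), 1–66.

[BBS] G. Bouchitté, G. Buttazzo, P. Seppecher, *Energies with respect to a measure and applications to low dimensional structures*, Calc. Var. Partial Differential Equations 5 (1997), 37–54.

[BK] L. Bronsard, R. V. Kohn, *Motion by mean curvature as the singular limit of Ginzburg–Landau dynamics*, J. Differential Equations 90 (1991), 211–237.

[DS] D. De Gennaro, S. Stuvard, *The Brakke-BV structure of flat flows*, arXiv:2610.15511.

[HL] S. Hensel, T. Laux, *A new varifold solution concept for mean curvature flow: Convergence of the Allen–Cahn equation and weak-strong uniqueness*, arXiv:2109.04233.

[I] T. Ilmanen, *Convergence of the Allen–Cahn equation to Brakke's motion by mean curvature*, J. Differential Geom. 38 (1993), 417–461.

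[LT] Y. Liu, Y. Tonegawa, *The sharp interface limit of the two-dimensional Navier–Stokes/Allen–Cahn system as a Brakke flow*, arXiv:2611.04631.

[M] F. Maggi, *Sets of Finite Perimeter and Geometric Variational Problems*, Cambridge University Press, 2012.

[MR] L. Mugnai, M. Röger, *The Allen–Cahn action functional in higher dimensions*, Interfaces Free Bound. 10 (2008), 45–78.

[ST] S. Stuvard, Y. Tonegawa, *On the existence of canonical multi-phase Brakke flows*, Adv. Calc. Var. 17 (2024), 33–78.

[T25] K. Tashiro, *Time-global existence of generalized BV flow via the Allen–Cahn equation*, Interfaces Free Bound. 27 (2025), 123–140; arXiv:2312.14442.

[T26] K. Tashiro, *A note on generalized BV mean curvature flow with a critical forcing term*, arXiv:2608.05760.

[To] Y. Tonegawa, *Integrality of varifolds in the singular limit of reaction-diffusion equations*, Hiroshima Math. J. 33 (2003), 323–341.
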